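\documentclass[12pt]{article}
\usepackage{amsmath,amsthm,amsfonts,amssymb}
\newcommand{\PP}{{\mathbb P}}
\newcommand{\ZZ}{{\mathbb Z}}
\newcommand{\QQ}{{\mathbb Q}}
\newcommand{\Sing}{\mathop{\rm Sing}\nolimits}
\newcommand{\Pic}{\mathop{\rm Pic}\nolimits}
\newcommand{\codim}{\mathop{\rm codim}\nolimits}

\begin{document}

\begin{center}
\Large\bf Rational iterated Fano double covers\\ with arbitrarily high discrepancies
\end{center}
\vspace{0.5cm}

\centerline{Claude. Autonomous unpublished manuscript}
\vspace{0.5cm}

\begin{quote}\small
\centerline{\bf Abstract}
We show that all but finitely many families of Fano complete intersections and iterated Fano double covers of index 1 contain rational varieties with factorial terminal singularities. Moreover, the singularities can be made as mild as one wishes. For every $a$, each family of sufficiently high dimension has a rational member whose singular set has codimension at least $a$ and all log discrepancies over that set are at least $a$. For hypersurfaces of dimension $M$ one can take $a$ of order $M/\log M$. Thus Pukhlikov's conjecture on singular Fano varieties fails inside the families that motivated it, and no fixed lower bound on the discrepancies restores even non-rationality.
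\end{quote}
\vspace{0.5cm}

{\small
CONTENTS
\vspace{0.3cm}

\noindent 0. Introduction

0.1. Birational rigidity and singularities

0.2. The conjecture and the known results

0.3. Rational iterated double covers

0.4. The structure of the paper

0.5. Historical remarks
\vspace{0.2cm}

\noindent 1. Monomial linear systems

1.1. A criterion for high discrepancies

1.2. The singular set and the Picard group

1.3. Computing the discrepancies
\vspace{0.2cm}

\noindent 2. The construction

2.1. Chains of coordinates

2.2. Distributing the forms and the coordinates

2.3. The monomials

2.4. Proof of rationality
\vspace{0.2cm}

\noindent 3. The estimate for the discrepancies

3.1. Normalizing the weights

3.2. The contribution of a chain

3.3. The contribution of the ordinary and closing forms

3.4. End of the proof
\vspace{0.2cm}

\noindent References}

\section*{Introduction}

\subsection{Birational rigidity and singularities}

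Since the work of Iskovskikh and Manin on the quartic threefold [IM], a Fano complete intersection of index 1 has been the model of a rationally connected variety that is far from rational. The reason is expressed by the Noether--Fano inequality. A birational map onto another Mori fiber space requires a mobile linear system whose multiplicity along some exceptional divisor is large compared with the discrepancy of that divisor. Singular points produce divisors of small discrepancy and so make this requirement easier to meet. One may therefore expect singularities to be harmless as soon as their discrepancies are high enough. In this paper we show that this is not so.

The ground field is ${\mathbb C}$. Let $V$ be a Fano variety with factorial terminal singularities and $\Pic V=\ZZ K_V$. For the definitions of birational rigidity and superrigidity we refer to [P1, Sec.~0.1]. We need only one consequence of them: a birationally rigid variety has no non-trivial rational fibration into uniruled varieties, and in particular is not rational.

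For a prime divisor $E$ over $V$ let $A(E,V)$ be its {\it log discrepancy}, that is, the discrepancy plus one.
\vspace{0.3cm}

{\bf Definition 0.1.} Let $a\geq 2$ be an integer. A normal Gorenstein variety $V$ has {\it $a$-mild} singularities if $\codim_V\Sing V\geq a$ and $A(E,V)\geq a$ for every prime divisor $E$ over $V$ with centre in $\Sing V$.
\vspace{0.3cm}

Such singularities are terminal, and the condition gets stronger as $a$ grows. To indicate the scale, the blow up of a smooth point on a variety of dimension $M$ has log discrepancy $M$, and the blow up of a non-degenerate double point has log discrepancy $M-1$.

\subsection{The conjecture and the known results}

In [P1, Conjecture 2] Pukhlikov proposed the following.
\vspace{0.3cm}

{\bf Conjecture.} {\it Every Fano variety $V$ of dimension at least four that is factorial, terminal and has $\Pic V=\ZZ K_V$ is birationally rigid.}
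\vspace{0.3cm}

The evidence comes from complete intersections of index 1 in projective and weighted projective spaces. Among them, birational superrigidity is known for the following classes:
\begin{itemize}
\item smooth hypersurfaces [IM, dF1], and smooth complete intersections of dimension large compared with the codimension [Z];
\item generic complete intersections [P2] and generic iterated double covers [P1], when the codimension of the underlying complete intersection is less than half of its dimension;
\item various singular hypersurfaces and complete intersections, under assumptions on the multiplicities, tangent cones or similar local invariants [P3, dF2, EP, LZ].
\end{itemize}

As a statement about all Fano varieties the conjecture is false. Castravet [C] obtained smooth non-rigid examples from moduli spaces of vector bundles on curves. Her varieties lie outside the families above. In dimension three, Corti and Mella [CM] found a factorial terminal quartic which is not rigid, but is still non-rational.

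It is natural to try to save the conjecture by weakening it in three ways:
\begin{itemize}
\item restrict it to complete intersections and their iterated double covers of high dimension;
\item replace terminal singularities by $a$-mild ones for some large $a$;
\item ask for non-rationality only.
\end{itemize}
We prove that it remains false when all three changes are made at once, and that it fails in every family.

\subsection{Rational iterated double covers}

We use the notation of [P1]. Fix integers $k,m\geq 0$, $d_1,\dots,d_k\geq 2$ and $l_1,\dots,l_m\geq 2$ with
$$
\sum_{i=1}^k d_i+\sum_{j=1}^m l_j=M+k.
$$
Let $f_i$ and $g_j$ be forms of degrees $d_i$ and $2l_j$ on $\PP=\PP^{M+k}$. Set
$$
V(f_*;g_*)=\{f_1=\dots=f_k=0,\ \ w_1^2=g_1,\dots,w_m^2=g_m\}\subset\PP(1^{M+k+1},l_1,\dots,l_m).
$$
The projection $\sigma$ maps $V=V(f_*;g_*)$ with degree $2^m$ onto $Q=\{f_1=\dots=f_k=0\}\subset\PP$. For general forms, $V$ is a smooth Fano variety of dimension $M$ and index 1. By a {\it family} we mean the set of all $V(f_*;g_*)$ with given $(d_*;l_*)$. We allow $m=0$, when $V=Q$, and we put no upper bound on $k$.

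For $a\geq 4$ let $L=L(a)$ be the least integer with $2^{L-1}\geq a$. Our main result is the following.
\vspace{0.3cm}

{\bf Theorem 1.} {\it Let $a\geq 4$ and
$$
M\geq 20a\bigl((a+1)L+1\bigr).
$$
Then every family of dimension $M$ contains a variety $V$ such that:

{\rm (i)} $V$ is a factorial terminal Fano variety of dimension $M$ with $\Pic V=\ZZ K_V$;

{\rm (ii)} the singularities of $V$ are $a$-mild;

{\rm (iii)} $V$ is rational.}
\vspace{0.3cm}

When there is only one equation, the bound on $M$ is almost linear in $a$, and the singular set is small.
\vspace{0.3cm}

{\bf Theorem 2.} {\it Let $a\geq 4$ and $M\geq 6a(L+1)$. There exist a hypersurface of degree $M+1$ in $\PP^{M+1}$ and a double cover of $\PP^M$ branched in degree $2M$ that have the properties {\rm (i)--(iii)} and satisfy $\dim\Sing V<3aL$.}
\vspace{0.3cm}

For fixed $a$ the dimension of the singular set in Theorem 2 is bounded independently of $M$. At the other extreme, $a$ can be taken of order $M/\log M$, which is within a logarithmic factor of the log discrepancy of a smooth point.

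If $2k<M$, a generic member of the family is birationally superrigid [P1, P2, dF1]. Joining $V$ to such a member by a line in the space of equations, we obtain
\vspace{0.3cm}

{\bf Corollary.} {\it Under the assumptions of Theorem 1, let $2k<M$. Then the family contains a one-parameter degeneration of smooth birationally superrigid varieties to a rational variety with factorial $a$-mild singularities.}
\vspace{0.3cm}

Let us say what is not achieved here. We do not settle the conjecture of [P1] that all {\it smooth} iterated double covers are birationally superrigid, nor the conjecture of [P1] on twisted fibrations. Our singularities are not claimed to be isolated, and the bounds on $M$ are not claimed to be optimal.

\subsection{The structure of the paper}

The forms $f_i$, $g_j$ will be general linear combinations of prescribed monomials. In Section 1 we reduce properties (i) and (ii) to one inequality for a piecewise linear function $\Phi$, determined by these monomials.

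In Section 2 we choose the monomials. After a monomial change of coordinates the equations of $V$ become a triangular system of linear equations, which gives (iii).

Section 3 proves the inequality for $\Phi$. The change of coordinates comes from one-parameter subgroups whose weights form long geometric progressions, and the corresponding valuations have high discrepancy. The point of the construction is that every departure from these progressions, such as rounding them to smaller integers, also contributes at least $a$ to the log discrepancy.

\subsection{Historical remarks}

The rationality argument goes back to the classical monoid, a hypersurface of degree $d$ with a point of multiplicity $d-1$. In index 1 the blow up of that point is crepant, so a monoid is not terminal. The toric form of the argument is that a hypersurface whose Newton polytope has lattice width one is rational; see, for instance, [NO].

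Chains of monomials and monomial changes of coordinates were used by Koll\'ar [K] and by Esser [E] to construct rational weighted hypersurfaces. The computation of discrepancies from Newton polyhedra in Section 1 is the standard method of Khovanskii [Kh] and Reid [R]. What is added here is the choice of monomials in Section 2 and the estimate of Section 3.

\section{Monomial linear systems}

\subsection{A criterion for high discrepancies}

Put $N=M+k$ and $s=k+m$. We write $h_1,\dots,h_s$ for the forms $f_*$, $g_*$ taken in any order, and set $\delta_i=\deg h_i$. Let $c_i=1$ if $h_i$ is one of the $f_*$, and $c_i=1/2$ if it is one of the $g_*$. The number $\mu_i=c_i\delta_i$ is called the {\it mass} of $h_i$. By our assumptions
\begin{equation}\label{mass}
\mu_i\geq 2,\qquad \sum_{i=1}^s\mu_i=N.
\end{equation}

Suppose that for each $i$ we are given a non-empty set ${\cal M}_i$ of monomials of degree $\delta_i$ in the $N+1$ coordinates on $\PP$. A vector $u\in\ZZ^{N+1}$ assigns a weight $u(x)$ to each coordinate $x$, and by additivity to each monomial. Set
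$$
e_i(u)=\min_{\nu\in{\cal M}_i}u(\nu),\qquad
\Phi(u)=\sum_x u(x)-\sum_{i=1}^s c_ie_i(u).
$$

{\bf Definition 1.1.} The vector $u$ is {\it basic} if $\min_x u(x)=0$ and $e_i(u)>0$ for at least one $i$.
\vspace{0.3cm}

Let $B_i\subset\PP$ be the set of common zeros of the monomials in ${\cal M}_i$, and let $B=B_1\cup\dots\cup B_s$.
\vspace{0.3cm}

{\bf Proposition 1.1.} {\it Let $M\geq a\geq 4$, and assume that $\Phi(u)\geq a$ for all basic $u$. If each $h_i$ is a general linear combination of the monomials in ${\cal M}_i$, then $V$ has properties {\rm (i)} and {\rm (ii)} of Theorem 1, and $\Sing V\subset\sigma^{-1}(B)$.}
\vspace{0.3cm}

The proof occupies the rest of this section. We write $D_i=\{h_i=0\}\subset\PP$.

\subsection{The singular set and the Picard group}

{\bf Lemma 1.1.} {\it The inequality $\dim(Q\cap B)\leq M-a$ holds.}
\vspace{0.1cm}

{\bf Proof.} The set $B$ is a union of torus orbits. Let $O\subset B$ be the orbit on which exactly the coordinates from a set $S$ vanish, and let $u$ be the characteristic vector of $S$. This vector is basic.

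If $e_i(u)=0$, the linear system spanned by ${\cal M}_i$ has no base points on $O$. Among the $k$ indices with $c_i=1$, at least $k-\sum_{c_i=1}e_i(u)$ have this property. Hence $Q\cap O$ is empty or has codimension in $\PP$ at least
$$
\sharp S+k-\sum_{c_i=1}e_i(u)\geq k+\Phi(u)\geq k+a.
$$
Q.E.D. for the lemma.
\vspace{0.2cm}

By Bertini's theorem, on $\PP\setminus B$ the divisors $D_i$ and the coordinate hyperplanes have simple normal crossings. Together with Lemma 1.1, this shows that $Q$ and $V$ have pure dimension $M$ and are smooth outside $B$ and $\sigma^{-1}(B)$, respectively. In particular, $\codim_V\Sing V\geq a$.

Let $R={\mathbb C}[x_*,w_*]/(f_i,\,w_j^2-g_j)$ be the graded ring of $V$. It is a complete intersection. The coordinates $x_*$ of weight one vanish simultaneously only at the vertex of $\mathop{\rm Spec}R$, so the complement of the vertex is a ${\mathbb C}^*$-bundle over $V$. Thus $R$ is regular in codimension three.

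We use Grothendieck's theorem [G, Exp.~XI, Cor.~3.14]: a Noetherian local complete intersection ring which is factorial in codimension at most three is factorial. It follows that all local rings of $R$ are factorial. Since $R$ is positively graded, it is a normal domain, and its class group equals that of the local ring at the vertex. So $R$ is factorial.

Therefore $V$ is irreducible and factorial, and $\Pic V$ is generated by the pull back $H$ of the hyperplane class. By adjunction and (\ref{mass}) we have $K_V=-H$. In the same way, $Q$ is irreducible and normal.

\subsection{Computing the discrepancies}

Set
$$
\Delta=\frac12\sum_{c_i=1/2}D_i|_Q,
$$
so that $K_V=\sigma^*(K_Q+\Delta)$. Suppose that a prime divisor $E$ over $V$ lies above a prime divisor $E'$ over $Q$, with ramification index $\rho$. Then
$$
A(E,V)=\rho\, A(E',Q,\Delta),
$$
see the proof of [KM, Proposition 5.20]. So it suffices to show that $A(E',Q,\Delta)\geq a$ when the centre of $E'$ lies in $B$.

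Take a projective birational toric morphism $\pi\colon\widetilde\PP\to\PP$, with $\widetilde\PP$ smooth, that makes the ideals generated by the sets ${\cal M}_i$ locally principal. The toric prime divisors $E_u\subset\widetilde\PP$ correspond to certain primitive vectors $u$ with $\min_xu(x)=0$. We have
$$
K_{\widetilde\PP}=\pi^*K_\PP+\sum_u\Bigl(\sum_xu(x)-1\Bigr)E_u,\qquad
\pi^*D_i=\widetilde D_i+\sum_ue_i(u)E_u,
$$
where $\widetilde D_i$ is a general member of a free linear system. Hence $\sum E_u+\sum\widetilde D_i$ has simple normal crossings, $\pi^{-1}(B)$ is the union of the $E_u$ with $u$ basic, and
\begin{equation}\label{crepant}
K_{\widetilde\PP}+\sum_ic_i\widetilde D_i+\sum_u(1-\Phi(u))E_u=\pi^*\Bigl(K_\PP+\sum_ic_iD_i\Bigr).
\end{equation}
Here $\Phi(u)\geq a$ if $u$ is basic, and $\Phi(u)=\sum_xu(x)\geq 1$ otherwise. A unit vector has $\Phi\leq 1$, so it is not basic. Thus the strict transforms of the coordinate hyperplanes have coefficient zero in (\ref{crepant}).

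The intersection $\widetilde Q$ of the divisors $\widetilde D_i$ with $c_i=1$ is smooth and transversal to the toric boundary. It therefore maps birationally onto $Q$. Put
$$
\widetilde\Delta=\Bigl(\frac12\sum_{c_i=1/2}\widetilde D_i+\sum_u(1-\Phi(u))E_u\Bigr)\Big|_{\widetilde Q}.
$$
By Sec.~1.2, every coordinate subspace of codimension at least two meets $Q$ in codimension at least two, and every component of $\Delta$ meets the torus. So $\pi_*\widetilde\Delta=\Delta$, and the divisor
$$
K_{\widetilde Q}+\widetilde\Delta-\pi^*(K_Q+\Delta)
$$
is exceptional. By (\ref{crepant}) and adjunction it is $\QQ$-linearly trivial, and hence it is zero.

Now let the centre of $E'$ on $Q$ lie in $B$. Its centre on $\widetilde Q$ then lies in some $E_u$ with $u$ basic. A smooth variety with a reduced simple normal crossing divisor is log canonical, and the coefficients of $\widetilde\Delta$ are at most one. Therefore
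$$
A(E',Q,\Delta)=A(E',\widetilde Q,\widetilde\Delta)\geq\Phi(u)\mathop{\rm ord}\nolimits_{E'}(E_u|_{\widetilde Q})\geq a.
$$
So the singularities of $V$ are $a$-mild, and in particular terminal. Q.E.D. for Proposition 1.1.

\section{The construction}

\subsection{Chains of coordinates}

Fix $a\geq 4$, so that $L=L(a)\geq 3$. A {\it chain} consists of disjoint sets $X_0,\dots,X_L$ of coordinates on $\PP$. Each coordinate in $X_j$ is given an integer $\omega_j$, called its {\it charge}. A chain comes with a list of {\it balanced monomials}, all of the same degree $\kappa$. We use chains of two kinds.
\vspace{0.3cm}

{\bf The cubic chain} ($\kappa=3$). Here
$$
\sharp X_0=2a,\qquad \sharp X_1=\dots=\sharp X_{L-1}=3a,\qquad \sharp X_L=a,
$$
and $\omega_j=(-2)^j$. The balanced monomials are
$$
x^2x',\qquad x\in X_{j-1},\quad x'\in X_j,\quad 1\leq j\leq L.
$$

{\bf The quadratic chain} ($\kappa=2$). Here
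$$
\sharp X_0=2a,\qquad \sharp X_1=\dots=\sharp X_{L-2}=3a,\qquad \sharp X_{L-1}=2a,\qquad\sharp X_L=a.
$$
The charges are $\omega_j=2^j$ for $j\leq L-1$ and $\omega_L=-2^{L-1}$. The balanced monomials are
$$
xx',\qquad x\in X_{L-1},\quad x'\in X_L.
$$
In addition, for each $j=1,\dots,L-1$ we reserve for this chain $2a$ of the quadrics among the $f_*$. They are called its {\it links of level $j$}. A cubic chain has no links.
\vspace{0.3cm}

A chain of either kind has at most $3aL$ coordinates, $\omega_0=1$, and every balanced monomial has total charge zero. Furthermore,
\begin{equation}\label{long}
\max_j\omega_j\geq a,\qquad\min_j\omega_j\leq-a.
\end{equation}

\subsection{Distributing the forms and the coordinates}

We shall use $n\geq 1$ chains of the same kind. The forms $h_i$ are divided into three disjoint classes:
\begin{itemize}
\item the links of the chains;
\item $n$ {\it closing} forms, one for each chain;
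\item the remaining forms, called {\it ordinary}.
\end{itemize}
We number the forms so that the ordinary ones are $h_1,\dots,h_p$, where $p\geq 0$.
\vspace{0.3cm}

{\bf Lemma 2.1.} {\it Under the assumptions of Theorem 1 or Theorem 2, one can choose $n$, the kind of the chains and the three classes so that:

{\rm (a)} the total mass of the closing forms is at least $2a+2$;

{\rm (b)} the sum $C=\sum c_i\lfloor\delta_i/\kappa\rfloor$, taken over the ordinary and closing forms, is at least $2a(nL+1)$;

{\rm (c)} $p+3aLn\leq N$.}
\vspace{0.1cm}

{\bf Proof.} In the case of Theorem 2 there is one form. We declare it closing and use one cubic chain. Then $C=\lfloor(M+1)/3\rfloor$ or $C=\frac12\lfloor 2M/3\rfloor$, and all three conditions follow from $M\geq 6a(L+1)$.

In the case of Theorem 1 set $n=\min(s,a+1)$, so that
$$
N\geq M\geq 20a(nL+1).
$$
By (\ref{mass}), any $n$ of the forms satisfy (a). Condition (c) holds because $p\leq s\leq N/2$ and $3aLn\leq 3N/20$. It remains to ensure (b).

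Suppose first that the forms of degree at least 3 have total mass at least $N/2$. We use cubic chains and any $n$ closing forms. Since $\lfloor\delta/3\rfloor\geq\delta/5$ for $\delta\geq 3$, we get $C\geq N/10\geq 2a(nL+1)$.

Otherwise there are at least $N/4\geq 5a(nL+1)$ quadrics among the $f_*$, and we use quadratic chains. Their links take up $2a(L-1)n$ quadrics, so more than $3a(nL+1)$ quadrics remain. We choose the closing forms among these. Each of the remaining quadrics contributes 1 to $C$, which gives (b). Q.E.D. for the lemma.
\vspace{0.2cm}

By (c) we can divide the $N+1$ coordinates into the following disjoint sets:
\begin{itemize}
\item the coordinates of the $n$ chains;
\item coordinates $t_1,\dots,t_p$, one for each ordinary form;
\item a non-empty set $Y$ containing all the others.
\end{itemize}
Fix $y_0\in Y$. In each chain fix a coordinate $\xi\in X_0$, which we call its {\it leading} coordinate. Set
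$$
T_i=Y\cup\{t_1,\dots,t_i\},\qquad 0\leq i\leq p.
$$

\subsection{The monomials}

For an integer $\delta\geq 2$ let ${\cal B}_\delta$ be the set of monomials
$$
\nu^{\lfloor\delta/\kappa\rfloor}\,y^{\,\delta-\kappa\lfloor\delta/\kappa\rfloor},
$$
where $y\in Y$ and $\nu$ runs through the balanced monomials of {\it all} the chains. We define the sets ${\cal M}_i$ as follows.
\begin{itemize}
\item If $h_i$ is a link of level $j$ of the chain $(X_*)$, then
$$
{\cal M}_i=\{x^2\,|\,x\in X_{j-1}\}\cup\{xy\,|\,x\in X_j,\ y\in Y\}.
$$
\item If $h_i$ is ordinary, that is, $i\leq p$, then
$$
{\cal M}_i=\{z^{\delta_i},\ t_iz^{\delta_i-1}\,|\,z\in T_{i-1}\}\cup{\cal B}_{\delta_i}.
$$
\item If $h_i$ is the closing form of the chain with leading coordinate $\xi$, then
$$
{\cal M}_i=\{z^{\delta_i}\,|\,z\in T_p\}\cup{\cal B}_{\delta_i}\cup\{\xi y_0^{\delta_i-1}\}.
$$
\end{itemize}

{\bf Proposition 2.1.} {\it For these sets of monomials, $\Phi(u)\geq a$ for every basic vector $u$.}
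\vspace{0.3cm}

{\bf Proposition 2.2.} {\it If each $h_i$ is a general linear combination of the monomials in ${\cal M}_i$, then $V$ contains a non-empty open subset isomorphic to an open subset of ${\mathbb C}^M$.}
\vspace{0.3cm}

Theorems 1 and 2 follow from these two claims. Indeed, Propositions 2.1 and 1.1 give properties (i) and (ii). In particular $V$ is irreducible, so it is rational by Proposition 2.2. In the case of Theorem 2, the set ${\cal M}_1$ contains $y^{\delta_1}$ for every $y\in Y$. Hence $B$ lies in the linear subspace where all $y\in Y$ vanish, and this subspace has dimension $3aL-1$.

We prove Proposition 2.2 now, and Proposition 2.1 in Section 3.

\subsection{Proof of rationality}

We work on the open set where all coordinates on $\PP$ are non-zero, and put $y_0=1$. In each chain we keep the leading coordinate $\xi$, and replace every other coordinate $x\in X_j$ by
$$
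\bar x=x\,\xi^{-\omega_j}.
$$
This is an automorphism of the torus. It is convenient to write $\bar\xi=1$. A balanced monomial has charge zero, so it becomes a monomial in the $\bar x$ alone.

Write $\varepsilon_i=0$ if $h_i$ is one of the $f_*$, and $\varepsilon_i=w_j^2$ if $h_i=g_j$. The equations of $V$ are $h_i=\varepsilon_i$. In the new coordinates they take the following form.
\vspace{0.1cm}

1) After division by $\xi^{2^j}$, the $2a$ links of level $j$ of a chain read
$$
\sum_{x\in X_j}\lambda_{i,x}(y)\,\bar x+\sum_{x\in X_{j-1}}\gamma_{i,x}\,\bar x^2=0.
$$
Choose $2a$ coordinates in $X_j$, which is possible since $1\leq j\leq L-1$. We regard these equations as a square linear system for the corresponding $\bar x$.
\vspace{0.1cm}

2) The ordinary equation number $i$ reads
$$
t_i\,P_i(y,t_1,\dots,t_{i-1})+P'_i(y,\bar x,t_1,\dots,t_{i-1})=\varepsilon_i.
$$
We regard it as a linear equation for $t_i$.
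\vspace{0.1cm}

3) The closing equation of a chain reads
$$
\beta_i\,\xi+P'_i(y,\bar x,t_1,\dots,t_p)=\varepsilon_i,
$$
where $\beta_i$ is a constant. We regard it as a linear equation for the leading coordinate $\xi$ of that chain.
\vspace{0.1cm}

We have singled out $s=k+m$ unknowns among the $N+m$ affine coordinates. Call the other $M$ coordinates, which include all the $w_j$, {\it free}.

Order the equations as follows: first the links by increasing level, then the ordinary equations by increasing $i$, and then the closing equations. Each step involves only its own unknowns, the free coordinates and the unknowns of earlier steps.

Let $U\subset V$ be the part of our chart on which the determinants of the systems 1), the polynomials $P_i$ and the constants $\beta_i$ are all non-zero. Solving the equations in order, we see that the free coordinates map $U$ isomorphically onto an open subset of ${\mathbb C}^M$.

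It remains to check that $U\neq\emptyset$. Consider the following special choice of forms:
\begin{itemize}
\item as links of level $j$ take $xy_0-(x')^2$, where $x$ runs through the $2a$ chosen coordinates in $X_j$ and $x'\in X_{j-1}$ is fixed;
\item for any other form, with unknown $z=t_i$ or $z=\xi$, take $zy_0^{\delta_i-1}-y_0^{\delta_i}$ if $c_i=1$, and $zy_0^{\delta_i-1}$ if $c_i=1/2$.
\end{itemize}
For this choice the point with all coordinates equal to 1 lies in $U$.

Now keep the free coordinates equal to 1 and vary the coefficients of the forms. The successive determinants and solutions are rational functions of the coefficients, defined and non-zero at the special choice. Hence they are defined and non-zero for a general choice. Q.E.D. for Proposition 2.2.

\section{The estimate for the discrepancies}

\subsection{Normalizing the weights}

Let $u\in\ZZ^{N+1}$ satisfy $\min_xu(x)=0$. We must show that $u$ is not basic if $\Phi(u)<a$.

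Put
$$
\eta=\min_{y\in Y}u(y)\geq 0,\qquad v=u-(\eta,\dots,\eta).
$$
Then
\begin{equation}\label{norm}
\min_{y\in Y}v(y)=0,\qquad\min_xv(x)=-\eta.
\end{equation}
There are $N+1$ coordinates and the total mass is $N$, so $\Phi(u)=\eta+\Phi(v)$. We group the terms of $\Phi(v)$ and discard the non-negative sum $\sum_{y\in Y}v(y)$. This gives
\begin{equation}\label{split}
\Phi(u)\geq\eta+\Psi+\sum_X\varphi_X.
\end{equation}
Here $X$ runs through the $n$ chains, and
$$
\varphi_X=\sum_{x\in X_0\cup\dots\cup X_L}v(x)-\sum_{h_i\ {\rm a\ link\ of}\ X}e_i(v),
$$
$$
\Psi=\sum_{i=1}^pv(t_i)-\sum_{h_i\ {\rm ordinary\ or\ closing}}c_ie_i(v).
$$

We measure the negative weights by the non-negative integers
$$
\theta=\max\Bigl(0,\ -\min_{\nu\ {\rm balanced}}v(\nu)\Bigr),\qquad
\tau_i=-\min_{z\in T_i}v(z).
$$
By (\ref{norm}), $0=\tau_0\leq\tau_1\leq\dots\leq\tau_p$.

\subsection{The contribution of a chain}

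For a chain $X$ set $v_j=\min_{x\in X_j}v(x)$.
\vspace{0.3cm}

{\bf Lemma 3.1.} {\it The inequality $\varphi_X\geq-aL\theta$ holds. If $\theta=0$ and $\varphi_X<a$, then $v_j=\omega_jv_0$ for all $j$.}
\vspace{0.1cm}

{\bf Proof.} For a cubic chain, the sizes of the sets $X_j$ give
$$
\varphi_X\geq\sum_{j=0}^L\sharp X_j\cdot v_j=a\sum_{j=1}^L(2v_{j-1}+v_j).
$$
Each bracket is the weight of a balanced monomial, so it is an integer not less than $-\theta$.

For a quadratic chain, (\ref{norm}) shows that a link of level $j$ has $e_i(v)=\min(2v_{j-1},v_j)$. Therefore
\begin{align*}
\varphi_X&\geq a\sum_{j=1}^{L-1}\bigl(2v_{j-1}+v_j-2\min(2v_{j-1},v_j)\bigr)+a(v_{L-1}+v_L)\\
&=a\sum_{j=1}^{L-1}|2v_{j-1}-v_j|+a(v_{L-1}+v_L).
\end{align*}
The last bracket is again the weight of a balanced monomial.

In both cases $\varphi_X/a$ is at least a sum of $L$ integers, each not less than $-\theta$. This proves the first claim. If $\theta=0$ and $\varphi_X<a$, all these integers vanish, which means exactly that $v_j=\omega_jv_0$ for all $j$. Q.E.D. for the lemma.

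\subsection{The contribution of the ordinary and closing forms}

{\bf Lemma 3.2.} {\it The inequality $\Psi\geq a(nL+1)\theta+a\tau_p$ holds.}
\vspace{0.1cm}

{\bf Proof.} We estimate $\Psi$ in two ways and take the mean. Put $\Sigma=\tau_1+\dots+\tau_p$. Both estimates use the inequality $v(t_i)\geq-\tau_i$.
\vspace{0.1cm}

{\it The first estimate.} For an ordinary form,
$$
e_i(v)\leq-\tau_i-(\delta_i-1)\tau_{i-1}.
$$
To see this, take $z\in T_{i-1}$ with $v(z)=-\tau_{i-1}$. If $\tau_i=\tau_{i-1}$, use the monomial $z^{\delta_i}$. Otherwise $v(t_i)=-\tau_i$, and we use $t_iz^{\delta_i-1}$. It follows that
$$
v(t_i)-c_ie_i(v)\geq(\mu_i-c_i)\tau_{i-1}-(1-c_i)\tau_i\geq\frac32\tau_{i-1}-\frac12\tau_i,
$$
since the difference of the last two expressions is
$$
(\mu_i-2)\tau_{i-1}+\Bigl(c_i-\frac12\Bigr)(\tau_i-\tau_{i-1})\geq 0.
$$
Summing over $i=1,\dots,p$, we get at least $\Sigma-\frac32\tau_p$.

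For a closing form, the monomials $z^{\delta_i}$ with $z\in T_p$ give $-c_ie_i(v)\geq\mu_i\tau_p$. By Lemma 2.1 (a),
\begin{equation}\label{first}
\Psi\geq\Sigma-\frac32\tau_p+(2a+2)\tau_p\geq\Sigma+2a\tau_p.
\end{equation}

{\it The second estimate.} Every ordinary or closing form satisfies
$$
e_i(v)\leq-\lfloor\delta_i/\kappa\rfloor\,\theta.
$$
For $\theta>0$ this follows from ${\cal B}_{\delta_i}\subset{\cal M}_i$ and (\ref{norm}). For $\theta=0$ use the monomial $y^{\delta_i}$ with $y\in Y$, $v(y)=0$. By Lemma 2.1 (b),
\begin{equation}\label{second}
\Psi\geq-\Sigma+C\theta\geq-\Sigma+2a(nL+1)\theta.
\end{equation}

The mean of (\ref{first}) and (\ref{second}) is the required inequality. Q.E.D. for the lemma.

\subsection{End of the proof}

Assume that $\Phi(u)<a$. By (\ref{split}) and Lemmas 3.1 and 3.2,
$$
a>\Phi(u)\geq\eta+a(nL+1)\theta+a\tau_p-naL\theta=\eta+a\theta+a\tau_p.
$$
Hence $\theta=\tau_p=0$ and $\eta<a$.

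All terms on the right of (\ref{split}) are now non-negative, so $\varphi_X<a$ for every chain. By Lemma 3.1, in every chain $v_j=\omega_jv_0$ for all $j$.

Suppose that $v_0\neq 0$ in some chain. By (\ref{long}), one of its $v_j$ is at most $-a$. Then (\ref{norm}) gives $\eta\geq a$, a contradiction. So $v_j=0$ for all $j$ in all chains.

Since also $\tau_p=0$, every coordinate has non-negative $v$-weight. Thus $\eta=0$ and $u=v$.

Finally, each set ${\cal M}_i$ contains a monomial of weight zero. For a link of level $j$ it is $x^2$, where $x\in X_{j-1}$ and $v(x)=0$. For any other form it is $y^{\delta_i}$, where $y\in Y$ and $v(y)=0$. Therefore $e_i(u)=0$ for all $i$, and $u$ is not basic.

This proves Proposition 2.1, and with it Theorems 1 and 2.

{\small
\section*{References}
\setlength{\parindent}{0pt}\setlength{\parskip}{0.25cm}

[C] Castravet A.-M., Examples of Fano varieties of index one that are not birationally rigid, Proc. Amer. Math. Soc. {\bf 135} (2007); math/0604548.

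[CM] Corti A. and Mella M., Birational geometry of terminal quartic 3-folds. I, Amer. J. Math. {\bf 126} (2004).

[dF1] de Fernex T., Birationally rigid hypersurfaces, Invent. Math. {\bf 192} (2013), 533--566; erratum, {\bf 203} (2016).

[dF2] de Fernex T., Birational rigidity of singular Fano hypersurfaces, arXiv:1208.6073.

[E] Esser L., Rational weighted projective hypersurfaces, preprint, 2024.

[EP] Evans D. and Pukhlikov A.V., Birationally rigid complete intersections of high codimension, arXiv:1803.02305.

[G] Grothendieck A., Cohomologie locale des faisceaux coh\'erents et th\'eor\`emes de Lefschetz locaux et globaux (SGA 2), North-Holland, 1968.

[IM] Iskovskikh V.A. and Manin Yu.I., Three-dimensional quartics and counterexamples to the L\"uroth problem, Mat. Sb. {\bf 86} (1971), 140--166.

[Kh] Khovanskii A.G., Newton polyhedra and toroidal varieties, Funct. Anal. Appl. {\bf 11} (1977).

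[K] Koll\'ar J., Is there a topological Bogomolov--Miyaoka--Yau inequality?, Pure Appl. Math. Q. {\bf 4} (2008).

[KM] Koll\'ar J. and Mori S., Birational Geometry of Algebraic Varieties, Cambridge University Press, 1998.

[LZ] Liu Y. and Zhuang Z., Birational superrigidity and K-stability of singular Fano complete intersections, arXiv:1803.08871.

[NO] Nicaise J. and Ottem J.C., Tropical degenerations and stable rationality, Duke Math. J. {\bf 171} (2022).

[P1] Pukhlikov A.V., Birationally rigid iterated Fano double covers, Izvestiya: Mathematics {\bf 67} (2003).

[P2] Pukhlikov A.V., Birationally rigid Fano complete intersections, J. Reine Angew. Math. {\bf 541} (2001), 55--79.

[P3] Pukhlikov A.V., Birationally rigid Fano hypersurfaces with isolated singularities, Sbornik: Mathematics {\bf 193} (2002), 445--471.

[R] Reid M., Young person's guide to canonical singularities, Proc. Sympos. Pure Math. {\bf 46}, Part 1 (1987), 345--414.

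[Z] Zhuang Z., Birational superrigidity and K-stability of Fano complete intersections of index one (with an appendix written jointly with C. Stibitz), arXiv:1802.08389.
}

\end{document}
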